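\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\def\C{\mathbb{C}}
\def\H{\mathcal H}
\def\S{\mathbb{S}}
\def\eps{\varepsilon}
\def\les{\lesssim}
\def\dist{\mathrm{dist}}
\def\Sing{\mathrm{Sing}}

\title[A blow-up proof of Reifenberg flatness]{A blow-up proof of Reifenberg flatness for almost minimizers of the perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anisotropic perimeter, almost minimizers, Reifenberg flatness, Liouville theorem}
\subjclass[2020]{49Q05; 49Q15; 49Q20}

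\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldman, Novaga and Ruffini that sets minimizing an anisotropic perimeter up to a small scale-invariant error are Reifenberg flat away from an $\H^{n-3}$-null set. The point is that a blow-up at the first scale where flatness is lost would contradict a Liouville theorem for exact minimizers. We include an elementary proof of the latter.
\end{abstract}

\maketitle

\section{Introduction}
This note simplifies the proof of a partial regularity theorem that Goldman, Novaga and Ruffini \cite{GNR} obtained with a view to models of charged drops. Let $n\ge2$ and let $\Phi$ be a uniformly elliptic and regular anisotropy on $\R^n$, with constants $\lambda$ and $\ell$ (Definition \ref{def:anis}). The $\Phi$-perimeter of a set $E$ in $U$ is
\[
 P_\Phi(E,U)=\int_{\partial^*E\cap U}\Phi(x,\nu_E)\,d\H^{n-1}.
\]
Given $\Lambda\ge0$ and $r_0>0$, a set $E$ of locally finite perimeter is a \emph{$(\Lambda,r_0)$-minimizer} if
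\begin{equation}\label{def:Qmin}
 P_\Phi(E,B_{2r}(x))\le P_\Phi(F,B_{2r}(x))+\Lambda r^{n-1}\qquad\text{whenever } E\Delta F\subset B_r(x),\quad r\le r_0 .
\end{equation}
For sets of finite perimeter this is the condition of \cite{GNR}, whose main theorem reads as follows.

\begin{theorem}\label{theo:main}
Given $\delta>0$, there is $\eps=\eps(\delta,n,\lambda)>0$ with the following property. If $E$ is a $(\Lambda,r_0)$-minimizer with $\Lambda\le\eps$, there is a closed set $\Sigma\subset\partial E$ with $\H^{n-3}(\Sigma)=0$, empty if $n\le3$, such that each $x\in\partial E\setminus\Sigma$ is the center of a ball $B_r(x)$ in which $E$ is $(\delta,r)$-Reifenberg flat (Definition \ref{def:Reif}).
\end{theorem}

When the error in \eqref{def:Qmin} is $\Lambda r^{n-1+\alpha}$ with $\alpha>0$, flat portions of the boundary have a H\"older continuous normal; see \cite{Bombieri,Tamanini,Maggi,DPM} for results of this type. For the isotropic perimeter and an error $o(r^{n-1})$, Reifenberg flatness is due to Ambrosio and Paolini \cite{AmPa}, who draw on the regularity theory of exact minimizers. Their paper is the closest to this one in method. To reach a fixed $\Lambda$, the authors of \cite{GNR} run De Giorgi's scheme on the almost minimizer itself. They adapt from \cite{DPM} the Lipschitz approximation, the harmonic approximation, the Caccioppoli inequality and the tilt lemma, and they follow $\Lambda$ and $\ell$ through each of these and through the final iteration.

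We need none of these estimates for almost minimizers. The only quantity we attach to $E$ is its $L^1$ distance from half-spaces,
\begin{equation}\label{def:beta}
 \beta(E,x,r)=\min\left\{\frac{|(E\Delta H)\cap B_r(x)|}{r^n}\ :\ H \text{ an open half-space with } x\in\partial H\right\},
\end{equation}
and the $\eps$-regularity theorem takes the following form. It implies \cite[Theorem 1.3]{GNR}, where the hypothesis is on the excess (see Remark \ref{rem:excess}).

\begin{theorem}\label{theo:eps}
Given $\delta>0$, there is $\eps_1=\eps_1(\delta,n,\lambda)>0$ such that a $(\Lambda,r_0)$-minimizer $E$ with
\[
 \beta(E,x,r)+\Lambda+\ell r\le\eps_1\qquad\text{for some } r\le r_0
\]
is $(\delta,\frac r2)$-Reifenberg flat in $B_{r/2}(x)$.
\end{theorem}

\subsubsection*{Comments on the proof}
Suppose that $\beta$ is very small at scale one, and reaches a fixed threshold for the first time at a smaller scale. Blowing up at that scale, as $\Lambda\to0$, gives an exact minimizer in $\R^n$ which is nearly flat at all large scales but is not a half-space. A Liouville theorem, Proposition \ref{liouville}, rules this out. Since $\beta$ is continuous under $L^1$ convergence, we never need convergence of perimeters or of normals, either here or in the estimate of the singular set.

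The Liouville theorem is not new. It follows by scaling from the classical $\eps$-regularity theorem for exact minimizers \cite{Almgren,SSA,Bombieri,SS}, which is also invoked in \cite{GNR}. A reader who accepts it may skip Section \ref{sec:liou}. So that no part of the work rests on this citation, we prove it there from scratch. We use the first two moments of the vertical sections of the set. After normalization both are compact in $L^1$, and the limit of the second is the square of the limit of the first. This gives strong $L^2$ convergence of the height without any Lipschitz approximation, and one explicit competitor then takes the place of the Caccioppoli inequality.

Apart from textbook facts, we quote a single result: the bound of Schoen, Simon and Almgren on the singular set of exact minimizers (Theorem \ref{SSA}). It is quoted for the same purpose in \cite{GNR}, and what we use of it is contained in the case $\Lambda=0$ of Theorem \ref{theo:main}. The proof of Theorem \ref{theo:eps} does not depend on it.

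\begin{remark}
Several ingredients are borrowed. Deriving an estimate from a Liouville theorem by blow-up is a familiar device, see \cite{Simon,White}. The density estimates come from an iteration like the one in \cite{GNR,DHV}, applied to the volume instead of the perimeter. The singular set is handled by Federer's argument \cite{Federer}, as in \cite{GNR}. The $BV$ bound for the moments is the usual estimate for slices, which ordinarily serves to build a Lipschitz approximation (see \cite{Bombieri} and \cite[Lemma A.1]{DLS}). Linearization goes back to De Giorgi, and squeezing deformations are a standard tool for elliptic integrands \cite{Almgren,Bombieri,SS}. For a different way around the Lipschitz approximation, by viscosity methods, see \cite{Savin,DGS}.
\end{remark}

The stability result of \cite{GNR} also follows at once from Theorem \ref{theo:eps}.

\begin{corollary}\label{cor:reg}
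Let $\delta>0$ and let $E$ be a bounded set with $C^1$ boundary. Suppose that $E_k\to E$ in $L^1$, where $E_k$ are $(\Lambda_k,r_0)$-minimizers and $\limsup_k\Lambda_k\le\eps_1/3$. Then there is $r>0$ such that, for all large $k$ and all $x\in\partial E_k$, the set $E_k$ is $(\delta,r)$-Reifenberg flat in $B_r(x)$.
\end{corollary}

\section{Definitions and notation}
Our references for sets of finite perimeter are \cite{AFP,Maggi}. We write $\partial^*E$ for the reduced boundary, $\nu_E$ for the outer normal and $P$ for the Euclidean perimeter. Each set is identified with its points of density one. Its topological boundary $\partial E$ then consists of the points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. For the sets we study, $\partial E$ is also the measure-theoretic boundary, by Proposition \ref{density}.

\begin{definition}\label{def:anis}
A \emph{uniformly elliptic and regular anisotropy} with constants $\lambda\ge1$, $\ell\ge0$ is a function $\Phi:\R^n\times\R^n\to[0,\infty)$ such that each $\Phi(x,\cdot)$ is convex, positively one-homogeneous and $C^{2,1}$ on $\S^{n-1}$, and
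\begin{gather*}
 \lambda^{-1}\le\Phi(x,\nu)\le\lambda,\qquad \nabla^2\Phi(x,\nu)\xi\cdot\xi\ge\lambda^{-1}|\xi-(\xi\cdot\nu)\nu|^2,\\
 |\nabla\Phi(x,\nu)|+|\nabla^2\Phi(x,\nu)|+\frac{|\nabla^2\Phi(x,\nu)-\nabla^2\Phi(x,e)|}{|\nu-e|}\le\lambda,\\
 |\Phi(x,\nu)-\Phi(y,\nu)|+|\nabla\Phi(x,\nu)-\nabla\Phi(y,\nu)|\le\ell|x-y|
\end{gather*}
for all $x,y,\xi\in\R^n$ and all unit vectors $\nu\ne e$. Derivatives are taken in the second variable.
\end{definition}

We fix $n$ and $\lambda$ throughout. Constants depending only on them are called universal, and $A\les B$ means $A\le CB$ with $C$ universal. In arguments by contradiction the anisotropy may vary along the sequence. If $E$ is a $(\Lambda,r_0)$-minimizer, then $(E-x)/r$ is a $(\Lambda,r_0/r)$-minimizer for an anisotropy with constants $\lambda$ and $\ell r$. An \emph{entire minimizer} is a set satisfying \eqref{def:Qmin} with $\Lambda=0$, for all radii, and for an anisotropy independent of $x$.

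\begin{definition}\label{def:Reif}
A set $E$ is \emph{$(\delta,r)$-Reifenberg flat in $B_r(x)$} if for each ball $B_s(y)\subset B_r(x)$ with $y\in\partial E$ there is a hyperplane $L\ni y$ such that
\begin{itemize}
\item the Hausdorff distance between $\partial E\cap B_s(y)$ and $L\cap B_s(y)$ is at most $\delta s$;
\item the set $B_s(y)\cap\{\dist(\cdot,L)\ge2\delta s\}$ lies in $E$ on one side of $L$, and in $E^c$ on the other.
\end{itemize}
\end{definition}

The flatness \eqref{def:beta} is invariant under rescaling, and it is jointly continuous in $(E,x,r)$, for $r>0$ and $L^1_{\rm loc}$ convergence of sets. Here is the regularity result that we quote; see \cite{SSA}, and \cite{Figalli} for integrands that are only $C^{1,1}$.

\begin{theorem}[Schoen--Simon--Almgren]\label{SSA}
The boundary of an entire minimizer $F$ is a $C^1$ hypersurface outside a closed set $\Sing(F)$ with $\H^{n-3}(\Sing(F))=0$. This set is empty if $n\le3$.
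\end{theorem}

We use it only through the fact that $\beta(F,y,r)\to0$ as $r\to0$ for $y\in\partial F\setminus\Sing(F)$.

\section{Density estimates and compactness}
Almost minimality enters through one inequality. If $G$ has locally finite perimeter, testing \eqref{def:Qmin} with $(G\cap B_t)\cup(E\setminus B_t)$ gives, by \cite[Theorem 16.16]{Maggi},
\begin{equation}\label{cut}
 P_\Phi(E,B_t)\le P_\Phi(G,B_t)+\lambda\,\H^{n-1}((E\Delta G)\cap\partial B_t)+\Lambda t^{n-1}\qquad\text{for a.e. } t\le r_0 .
\end{equation}

\begin{proposition}\label{density}
There is a universal $c_0>0$ such that every $(\Lambda,r_0)$-minimizer $E$ with $\Lambda\le c_0$ satisfies, for $r\le r_0$, the bounds $P(E,B_r(x))\les r^{n-1}$ for all $x$, and
\begin{equation}\label{dens}
 |E\cap B_r(x)|\ge c_0r^n\quad\text{if } x\in\overline E,\qquad |B_r(x)\setminus E|\ge c_0r^n\quad\text{if } x\in\overline{E^c}.
\end{equation}
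\end{proposition}

\begin{proof}
Let $x=0$. With $G=\emptyset$, \eqref{cut} gives $P(E,B_t)\les\H^{n-1}(E\cap\partial B_t)+\Lambda t^{n-1}$. This proves the perimeter bound and, by the isoperimetric inequality,
\[
 |E\cap B_t|^{\frac{n-1}n}\les\H^{n-1}(E\cap\partial B_t)+\Lambda t^{n-1}.
\]
Set $m(r)=r^{-n}|E\cap B_r|$ and average over $t\in(r/2,r)$ to find $m(r/2)\le C(m(r)+\Lambda)^{\frac n{n-1}}$. Fix $c_0<|B_1|$ with $C(2c_0)^{\frac n{n-1}}\le c_0$. If $m(r)\le c_0$, then $m(2^{-j}r)\le c_0$ for all $j$, so the origin is not a point of density one. This proves the first bound in \eqref{dens} on $E$, and by continuity on $\overline E$. In the same way, $G=\R^n$ gives the second bound at points of density zero, and these are dense in $\overline{E^c}$.
\end{proof}

From now on we assume $\Lambda\le c_0$, and all thresholds for $\Lambda$ are taken below $c_0$. The density estimates turn closeness in $L^1$ into uniform closeness.

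\begin{lemma}\label{height}
Let $E$ be a $(\Lambda,r_0)$-minimizer, $H$ a half-space, $r\le r_0$ and $\sigma\in(0,1)$. If $|(E\Delta H)\cap B_{2r}|<c_0(\sigma r)^n$, then
\[
 \big(\partial E\cup(E\Delta H)\big)\cap B_r\subset\{\dist(\cdot,\partial H)<\sigma r\}.
\]
If moreover $0\in\partial H$, both conditions of Definition \ref{def:Reif} hold in the ball $B_r$, with $L=\partial H$ and $\delta=2\sigma$.
\end{lemma}

\begin{proof}
Let $y\in B_r$ with $\dist(y,\partial H)\ge\sigma r$. If $y\notin H$, then $|E\cap B_{\sigma r}(y)|<c_0(\sigma r)^n$, so $y\notin\overline E$ by \eqref{dens}. If $y\in H$, then likewise $y\notin\overline{E^c}$. This proves the inclusion. If $0\in\partial H$ and $z\in\partial H\cap B_r$, the segment with endpoints $(1-\sigma)z\pm\sigma r\nu_H$ lies in $B_r$ and joins $E$ to $E^c$. It therefore meets $\partial E$, at distance at most $2\sigma r$ from $z$. Together with the inclusion, this gives the second claim.
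\end{proof}

\begin{lemma}\label{compact}
Let $E_k$ be $(\Lambda_k,r_k)$-minimizers for anisotropies $\Phi_k$ with constants $\lambda$, $\ell_k$. If $\Lambda_k+\ell_k\to0$ and $r_k\to\infty$, a subsequence converges in $L^1_{\rm loc}$ to an entire minimizer $F$. Along it, every limit of points $y_k\in\partial E_k$ belongs to $\partial F$.
\end{lemma}

\begin{proof}
By the perimeter bound and the Arzel\`a--Ascoli theorem, we may assume that $E_k\to F$ in $L^1_{\rm loc}$ and that $\Phi_k(0,\cdot)\to\Phi_\infty$ in $C^2(\S^{n-1})$. Then $\Phi_\infty$ is an anisotropy with constants $\lambda$ and $0$, and $\Phi_k\to\Phi_\infty$ locally uniformly. We may also assume that $\sum_k|(E_k\Delta F)\cap B_R|<\infty$ for every $R$, so that $\H^{n-1}((E_k\Delta F)\cap\partial B_t)\to0$ for a.e.\ $t$. If $G\Delta F\subset B_R$, lower semicontinuity and \eqref{cut} give, for a.e.\ $t>R$,
\[
 P_{\Phi_\infty}(F,B_t)\le\liminf_{k\to\infty}P_{\Phi_k}(E_k,B_t)\le P_{\Phi_\infty}(G,B_t).
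\]
Thus $F$ is an entire minimizer. The last claim holds because \eqref{dens} passes to the limit.
\end{proof}

\section{A Liouville theorem}\label{sec:liou}
This section concerns exact minimizers only. Its purpose is the following statement.

\begin{proposition}\label{liouville}
There is a universal $\beta_0>0$ such that an entire minimizer $F$ with $0\in\partial F$ and $\beta(F,0,R)\le\beta_0$ for all $R>1$ is a half-space.
\end{proposition}

We shall prove decay of the scale-invariant excess
\[
 Q(F,r)=\min_H\left\{\frac1{r^{n-1}}\int_{\partial^*F\cap B_r}|\nu_F-\nu_H|^2\,d\H^{n-1}+\frac1{r^{n+1}}\int_{(F\Delta H)\cap B_r}\dist(x,\partial H)\,dx\right\},
\]
where $H$ ranges over all half-spaces. The minimum is attained if $0\in\partial F$, since the second term then diverges as $\partial H$ goes to infinity.

\subsection{The excess as an energy}
For a unit vector $e$ set $\Psi_e(\xi)=\Phi(\xi)-\nabla\Phi(e)\cdot\xi$. A compactly supported modification of $F$ does not change the integral of $\nu_F$, so an entire minimizer of $P_\Phi$ also minimizes $P_{\Psi_e}$. Moreover,
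\begin{equation}\label{psi}
 \Psi_e(\nu)\ge\frac1{2\lambda}|\nu-e|^2\quad\text{for }\nu\in\S^{n-1},\qquad \Psi_e(\xi)\le\frac\lambda2|\xi-e|^2\quad\text{for }\xi\in\R^n.
\end{equation}
Indeed, let $\gamma$ be a great circle with unit speed and $\gamma(0)=e$. Then $f=\Psi_e\circ\gamma$ satisfies $f(0)=f'(0)=0$ and $f''+f=\nabla^2\Phi(\gamma)\gamma'\cdot\gamma'\in[\lambda^{-1},\lambda]$. For $t\in[0,\pi]$, it follows that $f(t)=\int_0^t\sin(t-s)(f''+f)(s)\,ds$ lies between $\lambda^{-1}(1-\cos t)$ and $\lambda(1-\cos t)$. By homogeneity, $\Psi_e(\xi)$ lies between $\lambda^{-1}$ and $\lambda$ times $|\xi|-\xi\cdot e$. Finally, $|\xi|-\xi\cdot e\le\frac12|\xi-e|^2$, with equality if $|\xi|=1$.

Let $H$ be optimal for $\beta(F,0,2r)$ and let $e=\nu_H$. Since $\Psi_e(e)=0$, the comparison in \eqref{cut}, made for $P_{\Psi_e}$ with $G=H$, gives $\int_{\partial^*F\cap B_t}|\nu_F-e|^2\les\H^{n-1}((F\Delta H)\cap\partial B_t)$ for a.e.\ $t$. Averaging over $t\in(r,2r)$, and using $\dist(\cdot,\partial H)\le r$ in $B_r$, we obtain
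\begin{equation}\label{Qbeta}
 Q(F,r)\les\beta(F,0,2r).
\end{equation}

\subsection{Excess decay}

\begin{lemma}\label{decay}
There are universal $\theta,q_0\in(0,1)$ such that, for every entire minimizer $F$ with $0\in\partial F$,
\[
 Q(F,r)\le q_0\quad\Longrightarrow\quad Q(F,\theta r)\le\tfrac12Q(F,r).
\]
\end{lemma}

\begin{proof}
We may take $r=1$, and the case $Q(F,1)=0$ is trivial. Fix $\theta\in(0,\frac1{16})$ and consider any sequence of entire minimizers with $0\in\partial F$ and $0<h^2:=Q(F,1)\to0$; we omit the index. It suffices to show that, along a subsequence,
\begin{equation}\label{goal}
 \limsup h^{-2}Q(F,\theta)\le C\theta^2
\end{equation}
with $C$ universal. The lemma then follows by contradiction, for any $\theta$ with $C\theta^2<\frac12$.

After a rotation, the optimal half-space for $Q(F,1)$ is $H=\{x_n<c\}$. Splitting at $|x_n-c|=h$, we see that $|(F\Delta H)\cap B_1|\les h$. By Lemma \ref{height}, the part of $\partial F\cup(F\Delta H)$ in $B_{1/2}$ lies within distance $o(1)$ of $\partial H$. In particular $c\to0$. We move the origin to $ce_n$, so that $H=\{x_n<0\}$. Write $x=(x',x_n)$ and $\nu_F=\nu=(\nu',\nu_n)$, let $B'_t$ be the ball of radius $t$ in $\R^{n-1}$, and set
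\[
 \C_t=B'_t\times(-\tfrac14,\tfrac14),\qquad M_t=\partial^*F\cap\C_t,\qquad D=B'_{1/4},\qquad M=M_{1/4}.
\]
The ball in which $Q(F,\theta)$ is computed is contained in $\C_\theta$. Integrals on $M$ are taken with respect to $\H^{n-1}$, and we have
\begin{equation}\label{basic}
 \H^{n-1}(M)\les1,\qquad\sup_M|x_n|\to0,\qquad 2\int_M(1-\nu_n)=\int_M|\nu-e_n|^2\le h^2 .
\end{equation}

\smallskip\noindent
\emph{Step 1: convergence of the height.} For $x'\in D$ define
\[
 u(x')=\int_{-1/4}^{1/4}(\chi_F-\chi_H)\,dx_n,\qquad w(x')=\int_{-1/4}^{1/4}2x_n(\chi_F-\chi_H)\,dx_n .
\]
For $|g|<\frac14$, direct integration gives
\begin{equation}\label{section}
 w-2gu+g^2=2\int_{-1/4}^{1/4}|x_n-g|\,|\chi_F-\chi_{\{x_n<g\}}|\,dx_n .
\end{equation}
The choice $g=0$ shows that $\int_Dw\le2h^2$. The choice $g=u(x')$ shows that $u^2\le w$, with equality if $\chi_F(x',\cdot)$ has a single jump in $(-\frac14,\frac14)$. The function $\chi_F-\chi_H$ vanishes near the top and the bottom of $\C_{1/4}$, so the Gauss--Green formula gives, for $\varphi=\varphi(x')\in C_c^1(D)$,
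\begin{gather}
 \int_M\varphi\,\nu'=\int_Du\nabla\varphi,\qquad\int_M2x_n\varphi\,\nu'=\int_Dw\nabla\varphi,\label{GGh}\\
 \int_M\varphi\,\nu_n=\int_D\varphi,\qquad\int_M\varphi\,x_n\nu_n=\int_D\varphi u,\qquad\int_M\varphi\,x_n^2\nu_n=\int_D\varphi w.\label{GGv}
\end{gather}
As identities between finite measures on $D$, the formulas \eqref{GGv} extend to bounded Borel $\varphi$. With \eqref{basic} they yield $\int_Mx_n^2=\int_Dw+o(h^2)\les h^2$. By \eqref{GGh} and the Cauchy--Schwarz inequality, $u/h$ and $w/h^2$ are then bounded in $BV(D)$. Along a subsequence both converge in $L^1(D)$.

Let $N(x')\ge1$ be the number of jumps of $\chi_F(x',\cdot)$ in $(-\frac14,\frac14)$. By slicing \cite[Theorem 3.103]{AFP}, $\int_DN=\int_M|\nu_n|$. Hence
\[
 \H^{n-1}(\{w\ne u^2\})\le\int_D(N-1)=\int_M(|\nu_n|-\nu_n)\le h^2\to0 .
\]
The second limit is therefore the square of the first:
\[
 u/h\to v,\qquad w/h^2\to v^2\qquad\text{in }L^1(D),\qquad\text{with }\int_Dv^2\le2 .
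\]
Using \eqref{basic} and \eqref{GGv} again, we get for $t\le\frac14$ and every bounded Borel function $g$ on $B'_t$
\begin{equation}\label{L2}
 \lim\frac1{h^2}\int_{M_t}(x_n-hg)^2=\lim\frac1{h^2}\int_{B'_t}(w-2hgu+h^2g^2)=\int_{B'_t}(v-g)^2 .
\end{equation}

\smallskip\noindent
\emph{Step 2: the limit is smooth.} We deform $F$ by maps $T(x)=(x',\zeta(x')x_n+\psi(x'))$, where $\zeta>0$ and $1-\zeta,\psi\in C_c^\infty(D)$. To form $T(F)$, we extend $F\cap\C_{1/4}$ by $H$ to all of $D\times\R$. As long as $|T(x)\cdot e_n|\le\frac18$ on $M$, this changes $F$ only in a compact subset of $\C_{1/4}$, and so yields a competitor. By the change of variables formula \cite[Proposition 17.1]{Maggi}, for Borel sets $S\subset M$,
\begin{equation}\label{cof}
 \int_{T(S)}\Psi_e(\nu_{T(F)})=\int_S\Psi_e(\xi),\qquad\xi=(\operatorname{cof}\nabla T)\nu=\big(\zeta\nu'-\nu_n(x_n\nabla\zeta+\nabla\psi),\,\nu_n\big).
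\end{equation}
Take $e=e_n$, $\zeta=1$ and $\psi=s\varphi$ with $\varphi\in C^\infty_c(D)$. Differentiating at $s=0$ gives
\[
 \int_M\nu_n\nabla'\Psi_{e_n}(\nu)\cdot\nabla\varphi=0,
\]
where $\nabla'$ denotes the first $n-1$ components of the gradient. Let $A=(\partial_{ij}\Phi(e_n))_{i,j<n}$. By Taylor's formula, $\nu_n\nabla'\Psi_{e_n}(\nu)=A\nu'+O(|\nu-e_n|^2)$. So \eqref{GGh} and \eqref{basic} give
\[
 \int_Du\operatorname{div}(A\nabla\varphi)=\int_MA\nu'\cdot\nabla\varphi=O(h^2).
\]
Along a subsequence $A\to A_\infty$, a matrix with eigenvalues in $[\lambda^{-1},\lambda]$. Dividing by $h$, we find $\operatorname{div}(A_\infty\nabla v)=0$ in the sense of distributions. Thus $v$ is harmonic up to a linear change of variables, and $|v|+|\nabla v|+|\nabla^2v|\les1$ in $B'_{1/8}$.

Let $a(x')=v(0)+\nabla v(0)\cdot x'$. We test $Q(F,\theta)$ with $\tilde H=\{x_n<ha(x')\}$, whose normal is $e=(-h\nabla v(0),1)+O(h^2)$. Since $\dist(x,\partial\tilde H)\le|x_n-ha(x')|$, \eqref{section} and \eqref{L2} give
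\begin{equation}\label{bulk}
 \limsup\frac1{h^2}\int_{(F\Delta\tilde H)\cap\C_\theta}\dist(x,\partial\tilde H)\,dx\le\frac12\int_{B'_\theta}(v-a)^2\les\theta^{n+3}.
\end{equation}

\smallskip\noindent
\emph{Step 3: comparison with the graph of $hv$.} Fix an integer $J$ and divide $B'_{2\theta}\setminus B'_\theta$ into $J$ annuli of equal width. By \eqref{basic}, for one of them, say $B'_{t_2}\setminus B'_{t_1}$, the set $S=M_{t_2}\setminus M_{t_1}$ satisfies
\begin{equation}\label{annulus}
 \int_S\big(|\nu-e_n|^2+h^2\big)\les\frac{h^2}J .
\end{equation}
Choose a smooth $\zeta$ with $h^3\le\zeta\le1$ and $|\nabla\zeta|\les J/\theta$, such that $\zeta=h^3$ near $\overline{B'_{t_1}}$ and $1-\zeta\in C^\infty_c(B'_{t_2})$. Let $\psi=(1-\zeta)hv$, so that $T(x)=(x',hv+\zeta(x_n-hv))$ squeezes $M$ towards the graph of $hv$. The vector $\xi$ in \eqref{cof} satisfies
\begin{equation}\label{xi}
 |\xi-e|\les|\nu-e_n|+h+\frac J\theta|x_n-hv|\qquad\text{on } S.
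\end{equation}
Our competitor is equal to $\{x_n<hv\}$ in $\C_{t_1}$, to $T(F)$ in $\C_{t_2}\setminus\C_{t_1}$, and to $F$ elsewhere. Near $\{|x'|=t_1\}$ the first two sets agree outside $\{|x_n-hv|\le h^3\}$, so joining them costs $O(h^3)$. Minimality for $P_{\Psi_e}$ gives
\[
 \int_{M_{t_2}}\Psi_e(\nu)\le\int_{B'_{t_1}}\Psi_e(-h\nabla v,1)+O(h^3)+\int_S\Psi_e(\xi).
\]
On $B'_{2\theta}$ we have $|(-h\nabla v,1)-e|\les h\theta+h^2$. By \eqref{psi}, \eqref{annulus} and \eqref{xi},
\[
 \int_{M_\theta}|\nu-e|^2\les\theta^{n+1}h^2+h^3+\frac{h^2}J+\frac{J^2}{\theta^2}\int_{M_{2\theta}}(x_n-hv)^2 .
\]
The last integral is $o(h^2)$, by \eqref{L2} with $g=v$. We divide by $h^2$, pass to the limit along the sequence, and then let $J\to\infty$. This gives $\limsup h^{-2}\int_{M_\theta}|\nu-e|^2\les\theta^{n+1}$, which together with \eqref{bulk} proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{liouville}]
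If $\beta_0$ is small, \eqref{Qbeta} gives $Q(F,R)\le q_0$ for all $R\ge1$. By Lemma \ref{decay},
\[
 Q(F,R)\le2^{-j}Q(F,\theta^{-j}R)\le2^{-j}q_0\qquad\text{for all } j .
\]
So $F$ coincides with a half-space in every ball $B_R$. Since $0\in\partial F$, this half-space does not depend on $R$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{theo:eps}]
We may assume that $x=0$, $r=1$ and $\delta<\frac12$. Let $\eta=\min\{\beta_0,c_0(\delta/4)^n\}$. We claim that, if $\eps_1$ is small,
\begin{equation}\label{persist}
 \beta(E,y,s)<\eta\qquad\text{for all } y\in\partial E\cap B_{1/2}\text{ and } 0<s\le1-|y| .
\end{equation}
This proves the theorem: if $y\in\partial E$ and $B_s(y)\subset B_{1/2}$, then $2s\le1-|y|$, and Lemma \ref{height} applies in $B_s(y)$ with $\sigma=\delta/2$.

Suppose that \eqref{persist} fails, at points $y_k$, for $(\Lambda_k,1)$-minimizers $E_k$ with $\beta(E_k,0,1)+\Lambda_k+\ell_k\to0$. Let $s_k$ be the largest $s\le1-|y_k|$ with $\beta(E_k,y_k,s)\ge\eta$. If $H_k$ is optimal for $\beta(E_k,0,1)$, Lemma \ref{height} shows that $\dist(y_k,\partial H_k)\to0$. Translating $H_k$ so that its boundary contains $y_k$, we find
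\[
 \eta s_k^n\le\beta(E_k,0,1)+C\,\dist(y_k,\partial H_k)\to0 .
\]
Thus $s_k\to0$. By Lemma \ref{compact}, a subsequence of $(E_k-y_k)/s_k$ converges to an entire minimizer $F$ with $0\in\partial F$. The choice of $s_k$ and the continuity of $\beta$ give
\[
 \beta(F,0,1)\ge\eta,\qquad\beta(F,0,R)\le\eta\le\beta_0\quad\text{for all } R>1 .
\]
By Proposition \ref{liouville}, $F$ is a half-space. Hence $\beta(F,0,1)=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem:excess}
Smallness of the excess used in \cite{GNR} implies smallness of $\beta$. Indeed, let $E_k$ be $(c_0,1)$-minimizers with $0\in\partial E_k$ and $\int_{\partial^*E_k\cap B_1}|\nu_{E_k}-e_n|^2\to0$. By Proposition \ref{density}, they are precompact in $L^1(B_1)$. The characteristic function of any limit is a nonincreasing function of $x_n$ alone, and by \eqref{dens} the limit is $B_1\cap\{x_n<0\}$. So $\beta(E_k,0,1)\to0$.
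\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\tau=\eps_1/3$ and assume $\Lambda\le\tau$. Fix $\bar r\in(0,r_0]$ with $\ell\bar r\le\tau$, and define
\[
 \Sigma=\{x\in\partial E\ :\ \beta(E,x,r)\ge\tau\ \text{ for all } 0<r\le\bar r\}.
\]
This set is closed, and Theorem \ref{theo:eps} applies at every point of $\partial E\setminus\Sigma$. It remains to show that $\H^d(\Sigma)=0$ for $d=\max\{n-3,0\}$, if $\Lambda$ is small in terms of $\tau$, $n$ and $\lambda$.

We use two standard properties of the Hausdorff content $\H^d_\infty$ (see \cite{Federer} or \cite[Chapter 28]{Maggi}), both trivial if $d=0$. First, there is $c=c(d)>0$ such that every set $Z$ with $\H^d(Z)>0$ contains a point $x$ with $\H^d_\infty(Z\cap B_\rho(x))\ge c\rho^d$ for arbitrarily small radii $\rho$. Second, since coverings may be taken open, $\H^d_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets.

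Suppose that there are sets $E_k$ as above, with $\Lambda_k\to0$ and $\H^d(\Sigma_k)>0$. By the first property, we can choose $x_k\in\Sigma_k$ and $\rho_k\le\bar r_k/k$ so that
\[
 K_k=\overline{B_1}\cap\frac{\Sigma_k-x_k}{\rho_k}\qquad\text{satisfies}\qquad\H^d_\infty(K_k)\ge c .
\]
Since $\ell_k\rho_k\le\tau/k$, Lemma \ref{compact} applies to $F_k=(E_k-x_k)/\rho_k$. Along a subsequence, $F_k$ converges to an entire minimizer $F$, and $K_k$ converges in the Hausdorff distance to a compact set $K\subset\partial F$ with $\H^d_\infty(K)\ge c$. Each $y\in K$ is a limit of points $y_k\in K_k$, so
\[
 \beta(F,y,r)=\lim_{k\to\infty}\beta(F_k,y_k,r)\ge\tau\qquad\text{for all } r>0 .
\]
Hence $K\subset\Sing(F)$ and $\H^d(\Sing(F))\ge c$, which contradicts Theorem \ref{SSA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Choose $r\le r_0/2$ with $\beta(E,x,2r)+2\ell r\le\eps_1/3$ for all $x\in\partial E$. By \eqref{dens} and the convergence in $L^1$, $\sup_{\partial E_k}\dist(\cdot,\partial E)\to0$. By continuity of $\beta$, for large $k$ we then have $\beta(E_k,x,2r)+\Lambda_k+2\ell r\le\eps_1$ at every $x\in\partial E_k$, and Theorem \ref{theo:eps} applies.
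\end{proof}

\end{document}
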